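\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\begin{document}

\title[Metric cones and singular sets]{A short proof of the cone and codimension two
theorems under a Ricci vector field condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider noncollapsed limits of manifolds on which $\Ric+\frac12\mathcal L_Vg$ is
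bounded from below, where the vector field $V$ may have a singularity of order less
than $1$. Q.S. Zhang and M. Zhu proved that the tangent cones of such a limit are metric
cones, and that its singular set has codimension at least two. We give a short and
self-contained proof of both theorems under the same hypotheses.

The proof rests on volume comparison and one linear Dirichlet problem. It uses no Sobolev
inequality on the manifolds, heat kernel bound, excess estimate, splitting theorem or
Reifenberg theorem, and it quotes nothing from the structure theory of Ricci limit spaces
or RCD spaces. Volume continuity is obtained as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under a lower bound on the Ricci curvature, the Bishop--Gromov theorem gives every point
of a noncollapsed limit space a volume density. Building on Colding's volume convergence
theorem \cite{Co}, Cheeger and Colding \cite{ChCo1}, \cite{ChCo2} turned this into a
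structure theory: tangent cones are metric cones, and they are Euclidean outside a set of
codimension two. See \cite{Ch} for an exposition. Much work has since gone into weakening
the curvature hypothesis. For the Bakry--\'Emery Ricci curvature \cite{BE}, comparison
theorems were proven by Wei and Wylie \cite{WW}, and the structure theory was carried out
by F. Wang and X.H. Zhu \cite{WZ} when the potential has bounded gradient. Kato bounds
were treated by Carron, Mondello and Tewodrose \cite{CMT}. For RCD spaces, see
De Philippis and Gigli \cite{DG1}, \cite{DG2}, and Bru\`e, Naber and Semola \cite{BNS}.

This paper concerns the conditions studied by Q.S. Zhang and M. Zhu \cite{ZZ}. Let
$(M,g)$ be a complete connected $n$-dimensional Riemannian manifold without boundary. We
assume that, for a smooth vector field $V$, a point $O\in M$ and constants
$\lambda,K\ge0$, $\alpha\in[0,1)$, $\rho>0$,
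\begin{gather}
\Ric+\tfrac12\mathcal L_Vg\ge-\lambda g,\qquad
|V|\le \frac{K}{d(\cdot,O)^{\alpha}},\label{H1}\\
\vol B(x,1)\ge\rho\quad\text{for all }x\in M.\label{H2}
\end{gather}
The field $V$ need not be a gradient, so a weighted measure adapted to it is not
available. We take $n\ge2$, since for $n=1$ the limits are lines or circles. The
following are Theorems 1.1 and 1.2 of \cite{ZZ}.

\begin{theorem}[Tangent cones; Theorem \ref{thcone} below]\label{main1}
Let $(Y,d)$ be a pointed Gromov--Hausdorff limit of manifolds $(M_i^n,g_i)$ which satisfy
\eqref{H1} and \eqref{H2} with the same $\lambda,K,\alpha,\rho$. Then every tangent cone
at every point of $Y$ is a metric cone.
\end{theorem}

\begin{theorem}[Singular set; Theorem \ref{thsing} below]\label{main2}
For such a space $Y$, let $S(Y)$ be the set of points at which some tangent cone is not
isometric to $\R^n$. Then $S(Y)$ has Hausdorff dimension at most $n-2$.
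\end{theorem}

The proof in \cite{ZZ} passes through isoperimetric and Sobolev inequalities, Moser
iteration, heat kernel bounds, good cut-off functions, the excess estimate, almost
splitting and volume convergence. It then appeals to the arguments of \cite{ChCo1} and
\cite{ChCo2}, including the intrinsic Reifenberg theorem. A recent adaptation to the
K\"ahler--Ricci flow \cite{TZZZZ} obtains its cone theorem along the same lines. None of
these intermediate results is used here. After the comparison estimates of Section 2, our
proof has three parts.

\begin{enumerate}
\item At a point where the volume ratio is constant, we approximate $u=\frac12d^2$ by a
solution of $\Delta f-\ip V{\nabla f}=n+f-u$. The zeroth order term gives the $L^\infty$
and $L^2$ bounds for free. The drift term removes $V$ from the gradient estimate. The
solution $f$ serves as its own cut-off function in the Hessian estimate.
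\item The Hessian estimate gives Euler's identity for the ``inner product''
$[x,y]=u(x)+u(y)-\frac12d(x,y)^2$. Hence $[x,y]$ is homogeneous in $x$, which is the law
of cosines.
\item If the vertices of a cone span $n-1$ directions, we build from the functions $f$ a
map to a Euclidean half-space. The number of preimages of a generic point is even, and it
is close in $L^1$ to twice the density of the cone. So the density is $1$. This single
count replaces both volume convergence and the exclusion of half-spaces.
\end{enumerate}

Several ingredients are borrowed. The radial integration by parts in Proposition
\ref{comp} is from \cite{ZZ}; compare \cite{WW}. The segment inequality, and the plan of
replacing $u$ by a solution of an elliptic equation with Hessian close to $g$, are from
\cite{ChCo1}. The drift Laplacian was used for this purpose in \cite{WZ} when $V$ is a
gradient. Taking differences of such functions at several vertices is the cone splitting
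principle of \cite{ChNa} and \cite{CJN}. The mod $2$ degree was used to exclude
half-spaces in \cite{ChCo2}, in combination with Reifenberg's theorem; \cite{BNS} has a
different argument, based on neck regions. Matveev and Portegies \cite{MP} count
preimages with the area formula, taking Colding's theorem as input. Our count goes in the
opposite direction, and is in the spirit of Allard's integrality theorem \cite{Al}. The
final covering argument is Almgren's stratification, as presented in \cite{Si} and
\cite{Wh}.

Apart from basic Riemannian and metric geometry, including Gromov's compactness theorem,
we use only the solvability of the linear Dirichlet problem on a smooth domain, Sard's
theorem, the area formula, and the Poincar\'e inequality on a convex subset of $\R^n$.

\section{Volume comparison and segment inequality}

In this section we assume only \eqref{H1}. Write $\Delta_V=\Delta-\ip V{\nabla\,\cdot}$
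and
\[
\kappa(r)=\frac{2K}{1-\alpha}\,r^{1-\alpha},\qquad \e(r)=\lambda r^2+3\kappa(r).
\]
Fix $p\in M$, and put $r=d(p,\cdot)$ and $u=\frac12r^2$. A unit speed minimal geodesic
$\gamma$ from $p$ satisfies $d(\gamma(t),O)\ge|t-d(p,O)|$. Hence
\begin{equation}\label{line}
\int_s^t|V|(\gamma(\tau))\,d\tau\le\kappa(t-s).
\end{equation}
In polar coordinates at $p$ we write the volume element as $J(t,\xi)t^{n-1}dt\,d\xi$,
where $J(0,\xi)=1$, and $J=0$ from the cut distance onward.

\begin{proposition}[Laplacian and volume element comparison]\label{comp}\

(a) $\Delta_Vu\le n+\e(r)$, in the sense of barriers and of distributions.

(b) For $0\le s\le t$,
\[
J(t,\xi)\le e^{\lambda(t^2-s^2)/6+3\kappa(t-s)}J(s,\xi)\le e^{\e(t)}J(s,\xi).
\]
\end{proposition}

\begin{proof}
Along $\gamma(t)=\exp_p(t\xi)$, before the cut point, let $m=\Delta r$ and
$a=\ip V{\gamma'}$. Since $a'=\frac12\mathcal L_Vg(\gamma',\gamma')$, the Riccati
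inequality gives $m'+\frac{m^2}{n-1}\le\lambda+a'$. Therefore
\[
\big(t^2m-(n-1)t\big)'\le t^2(\lambda+a')-\frac{(tm-(n-1))^2}{n-1}\le t^2(\lambda+a').
\]
Integrating from $0$, and then by parts, we obtain
\begin{equation}\label{ric}
(\log J)'=m-\frac{n-1}t\le\frac{\lambda t}3+a(t)-2\int_0^1\sigma a(\sigma t)\,d\sigma .
\end{equation}
By \eqref{line}, $\int_s^t\sigma|a(\sigma\tau)|\,d\tau\le\kappa(t-s)$ for
$0\le\sigma\le1$. So (b) follows by integrating \eqref{ric}. Also
\[
\Delta_Vu=1+t(m-a)\le n+\tfrac13\lambda t^2+2\kappa(t),
\]
which is (a) off the cut locus.

The cut locus is handled in the usual way. At $x=\gamma(t)$, Calabi's function \cite{Ca}
$\bar u=\frac12(\tau+d(\gamma(\tau),\cdot))^2$, $0<\tau<t$, is smooth and touches $u$
from above. The estimate just proven, with base point $\gamma(\tau)$, gives
$\Delta_V\bar u(x)\le1+\frac t{t-\tau}(n-1+\e(t))$, which tends to $n+\e(t)$ as
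$\tau\to0$. For the distributional inequality, integrate by parts along each ray against
a test function $\phi\ge0$. The boundary term $-\phi\,t^nJ$ at the cut point is
nonpositive.
\end{proof}

Let $\gamma_{xy}:[0,1]\to M$ be the minimal geodesic from $x$ to $y$. For each $x$ it is
unique for almost every $y$. Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{theorem}[Volume comparison and segment inequality]\label{thvol}
Let $B=B(p,R)$, and let $F\ge0$ be a Borel function.

(a) We have $\vol B\le e^{\e(R)}\omega_nR^n$ and, for $0<r_1<r_2$,
\begin{equation}\label{BG}
\frac{\vol B(p,r_2)}{r_2^n}\le e^{\lambda(r_2^2-r_1^2)/6+3\kappa(r_2-r_1)}\,
\frac{\vol B(p,r_1)}{r_1^n}.
\end{equation}

(b) For $0<s\le1$,
\begin{equation}\label{contr}
\int_BF(\gamma_{px}(s))\,dx\le e^{\e(R)}s^{-n}\int_{B(p,sR)}F .
\end{equation}

(c) We have
\begin{equation}\label{seg}
\int_{B\times B}\int_0^1F(\gamma_{xy}(s))\,ds\,dx\,dy\le
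2^ne^{\e(2R)}\vol (B)\int_{B(p,3R)}F .
\end{equation}
\end{theorem}

\begin{proof}
For (a), apply Proposition \ref{comp}(b) to
$r^{-n}\vol B(p,r)=\int_{S^{n-1}}\int_0^1J(rt,\xi)t^{n-1}dt\,d\xi$. For (b), use
$J(t,\xi)\le e^{\e(R)}J(st,\xi)$ in polar coordinates and substitute $t'=st$. For (c),
when $s\ge\frac12$ we fix $x$ and apply (b) on $B(x,2R)\supset B$. When $s\le\frac12$ we
exchange $x$ and $y$.
\end{proof}

Part (a) is the volume comparison theorem of \cite[Theorem 2.2]{ZZ}. Note that its proof
here does not need \eqref{H2}.

\section{Blow-up limits, gradient and Hessian estimates}

In this section we introduce the class of spaces in which all tangent cones lie. We then
prove the only analytic estimate of the paper.

\subsection{Densities and vertices}\label{dens}
Let $Y$ be as in Theorem \ref{main1}. By \eqref{BG} and \eqref{H2}, there is $v>0$ such
that $\vol B(x,r)\ge vr^n$ in $M_i$ for $r\le1$. After passing to a subsequence, the
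Riemannian measures converge to a measure $\nu$ on $Y$. Inequality \eqref{BG} passes to
$\nu$. It shows that spheres have measure zero, so the volumes of balls converge whenever
their centers do. It also shows that the ratio and density
\[
\Theta(y,r)=\frac{\nu(B(y,r))}{\omega_nr^n},\qquad\theta(y)=\lim_{r\to0}\Theta(y,r)
\]
are well defined, and that
\begin{equation}\label{theta}
0<\theta(y)\le1,\qquad\Theta(y,r)\le e^{\e(r)}\theta(y).
\end{equation}

\begin{definition}
A \emph{blow-up limit} $(X,d,\mu)$ is a pointed measured Gromov--Hausdorff limit of
$n$-manifolds $M_i$, with their Riemannian measures, such that:

(i) \eqref{H1} holds with a fixed $\alpha$ and with constants $\lambda_i,K_i\to0$;

(ii) $\vol B(x,r)\ge vr^n$ for all $x\in M_i$ and $r\le R_i$, where $v>0$ is fixed and
$R_i\to\infty$.
\end{definition}

We define $\Theta$ and $\theta$ on $X$ using $\mu$. As before, the volumes of balls
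converge. By \eqref{BG}, $\Theta(x,r)$ is nonincreasing in $r$, with values in
$[v/\omega_n,1]$. Its limit $\theta_X$ as $r\to\infty$ does not depend on $x$. We call
$x$ a \emph{vertex} if $\Theta(x,\cdot)$ is constant. This holds if and only if
$\Theta(x,r)\le\theta_X$ for all $r$.

\begin{lemma}\label{tangent}
Let $(Y,r_j^{-1}d,y)\to(X,d,o)$ with $r_j\to0$. Along a subsequence, $r_j^{-n}\nu$
converges to a measure $\mu$ for which $X$ is a blow-up limit, $o$ is a vertex, and
$\theta_X=\theta(y)$.
\end{lemma}

\begin{proof}
The measures are uniformly bounded on balls, so a limit $\mu$ exists, and
$\mu(B(o,t))=\theta(y)\omega_nt^n$. If $i(j)\to\infty$ fast enough, the manifolds
$(M_{i(j)},r_j^{-2}g_{i(j)})$ converge to $(X,d,\mu)$. With the vector fields
$r_j^2V_{i(j)}$, they satisfy \eqref{H1} with constants $\lambda r_j^2$ and
$Kr_j^{1-\alpha}$. They satisfy (ii) with $R_j=1/r_j$.
\end{proof}

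\subsection{Smoothing the squared distance}
Until the end of Section 4 we fix a blow-up limit $X$ and its sequence $M_i$. We omit the
index $i$, and use the same letter for a point of $X$ and for points of $M_i$ converging
to it. Limits and $o(1)$ refer to $i\to\infty$, statements are for large $i$, and
constants $C$ are independent of $i$.

By (ii), a subset of a ball of fixed radius whose complement has volume $o(1)$ is
$o(1)$-dense in that ball. In particular, uniformly Lipschitz functions which tend to $0$
in $L^1$ tend to $0$ uniformly. Also, since $2\alpha<2\le n$, Proposition \ref{comp}(b)
gives $\int_{B(O,1)}d(\cdot,O)^{-2\alpha}\le C$. So on any ball $B$ of fixed radius,
\begin{equation}\label{VL2}
\int_B|V|^2\le K_i^2(\vol B+C)\to0 .
\end{equation}

\begin{theorem}[Gradient and Hessian estimates]\label{thsmooth}
Let $p$ be a vertex of $X$, let $u=\frac12d(p,\cdot)^2$ on $M_i$, and let $R>0$. There
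are smooth functions $f$ on $B(p,R)\subset M_i$ such that, on this ball,
\[
|\nabla f|\le C,\qquad\sup|f-u|\to0,\qquad
\int|\nabla f-\nabla u|^2+|\Hess f-g|^2\to0 .
\]
\end{theorem}

\begin{proof}
Write $B_k=B(p,kR)$ and $\e=\e(6R)$, so that $\e\to0$.

\step1 {\it $\Delta_Vu$ is almost $n$.} By Proposition \ref{comp}(a),
$\sigma=n+\e-\Delta_Vu$ is a nonnegative measure on $B_6$. Choose a smooth $\zeta\ge0$,
independent of $i$, such that $\zeta(u)$ equals $1$ on $B_5$ and has compact support in
$B_6$. Since $|\nabla u|^2=2u$,
\[
\sigma(B_5)\le\int\zeta(u)\,d\sigma
=\int(n+\e)\zeta(u)+2u\,\zeta'(u)+\zeta(u)\ip V{\nabla u}.
\]
As $p$ is a vertex, $\vol B(p,t)\to\theta_X\omega_nt^n$ for every $t$. By \eqref{VL2},
the right side therefore tends to
$\theta_X\int_{\R^n}\operatorname{div}\big(\zeta(|x|^2/2)x\big)dx=0$. Thus
$\sigma(B_5)\to0$.

\step2 {\it The equation.} Take a smooth open set $\Omega$ with
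$\overline{B_4}\subset\Omega\subset B_5$. By mollification, take a smooth $\tilde u$ with
$|\nabla\tilde u|\le C$ and
$\sup|\tilde u-u|+\|\nabla\tilde u-\nabla u\|_{L^2}\to0$ on $\Omega$. Solve
\begin{equation}\label{eq}
\Delta_Vf=n+f-\tilde u\ \text{ in }\Omega,\qquad f=\tilde u\ \text{ on }\partial\Omega .
\end{equation}
The operator $\Delta_V-1$ has smooth coefficients and a negative zeroth order term, so
there is a unique solution $f\in C^\infty(\overline\Omega)$ (see \cite[Chapter 6]{GT}).
At an interior maximum $f\le\tilde u-n$, and at an interior minimum $f\ge\tilde u-n$.
Hence $|f|\le C$.

Let $w=f-\tilde u$, extended by zero. Then $|w|\le C$ and
$\Delta_Vw-w=n-\Delta_V\tilde u$ in $\Omega$. Multiplying by $-w$ and integrating gives
\[
\int|\nabla w|^2+w^2=\e\int w-\int w\,d\sigma-\int w\ip V{\nabla w}
-\int\ip{\nabla w+wV}{\nabla\tilde u-\nabla u}.
\]
By Step 1 and \eqref{VL2}, the right side is at most $o(1)(1+\|\nabla w\|_{L^2})$. So
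$w\to0$ in $W^{1,2}(\Omega)$.

\step3 {\it The gradient bound.} We use Bernstein's method. Let $q=|\nabla f|^2$.
Bochner's formula for $\Delta_V$ reads
\[
\tfrac12\Delta_Vq=|\Hess f|^2+\ip{\nabla f}{\nabla\Delta_Vf}
+\big(\Ric+\tfrac12\mathcal L_Vg\big)(\nabla f,\nabla f).
\]
With \eqref{H1} and \eqref{eq}, it gives
\begin{equation}\label{boch}
\tfrac12\Delta_Vq\ge|\Hess f|^2+\ip{\nabla f}{\nabla w}-\lambda_iq\ge|\Hess f|^2-C(q+1).
\end{equation}
Let $\phi=16R^2-2u$, and let $x_0$ be a maximum point of $\Phi=\phi^2q+\Lambda f^2$ on
$\overline{B_4}$. The constant $\Lambda$ is chosen below. Suppose $\phi(x_0)>0$.
Replacing $u$ by an upper barrier, we may assume that $\phi$ is smooth near $x_0$, with
$|\nabla\phi|\le C$ and $\Delta_V\phi\ge-C$ at $x_0$. Since
\[
4\phi|\ip{\nabla\phi}{\nabla q}|\le2\phi^2|\Hess f|^2+8|\nabla\phi|^2q,
\]
\eqref{boch} gives $\Delta_V(\phi^2q)\ge-C_1(q+1)$ at $x_0$, with $C_1>0$ independent of
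$\Lambda$ and $i$. Also $\Delta_Vf^2=2q+2f(n+w)\ge2q-C$. Taking $\Lambda=C_1$, we get
$0\ge\Delta_V\Phi\ge C_1q-C$ at $x_0$. Hence $\Phi(x_0)\le C$, and this also holds if
$\phi(x_0)=0$. Therefore $|\nabla f|\le C$ on $B_3$. By Step 2, $f-u\to0$ uniformly on
$B_2$.

\step4 {\it The Hessian bound.} Let $A=\Hess f-g$ and $W=\frac12q-f$. Since
$\frac12|\nabla u|^2=u$, we have $W\to0$ in $L^2(B_2)$. Moreover,
\[
\nabla W=A(\nabla f),\qquad|\Hess f|^2=|A|^2+2\Delta f-n,\qquad
\Delta f=n+w+\ip V{\nabla f}.
\]
The first inequality in \eqref{boch} now gives, on $B_2$,
\begin{align*}
\Delta W&\ge|A|^2+A(V,\nabla f)+w+2\ip V{\nabla f}+\ip{\nabla f}{\nabla w}-\lambda_iq\\
&\ge\tfrac12|A|^2-C\big(|V|^2+|V|+|w|+|\nabla w|+\lambda_i\big).
\end{align*}
The last bracket tends to $0$ in $L^1(B_2)$. Fix a smooth $\eta\ge0$ with $\eta=1$ on
$(-\infty,R^2]$ and $\eta=0$ on $[\frac32R^2,\infty)$, and put $\psi=\eta(f)$ on $B_2$.
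Because $f-u\to0$ uniformly, $\psi$ equals $1$ on $B_1$ and has compact support in $B_2$.
Also $|\Delta\psi|=|\eta''q+\eta'\Delta f|\le C(1+|V|)$. Therefore
\[
\frac12\int_{B_1}|A|^2\le\int_{B_2}W\Delta\psi+o(1)\to0. \qedhere
\]
\end{proof}

\section{Cone rigidity and the set of vertices}

In this section we derive two geometric consequences of Theorem \ref{thsmooth}. Assume
that $X$ has a vertex $o$. Both on $X$ and on $M_i$ we write
\[
|x|=d(o,x),\qquad[x,y]=\tfrac12\big(|x|^2+|y|^2-d(x,y)^2\big).
\]
Thus $d(x,y)^2=[x,x]+[y,y]-2[x,y]$.

\subsection{The law of cosines}

\begin{theorem}[Cone rigidity]\label{thrigid}
The space $X$ is a metric cone with tip $o$, over a compact metric space of diameter at
most $\pi$.
\end{theorem}

\begin{proof}
Fix $R>0$ and $0<s<1$. Let $B=B(o,R)\subset M_i$ and $u=\frac12|\cdot|^2$.

\step1 {\it Euler's identity.} Take $f$ from Theorem \ref{thsmooth} on $B(o,3R)$. For
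$x,y\in B$, Taylor's formula gives
\[
\Big|f(y)-f(x)-\ip{\nabla f(x)}{\gamma_{xy}'(0)}-\tfrac12d(x,y)^2\Big|
\le4R^2\int_0^1|\Hess f-g|(\gamma_{xy}(t))\,dt .
\]
By \eqref{seg}, the left side tends to $0$ in $L^1(B\times B)$. The same is then true
with $u$ in place of $f$. Now $\nabla_x[x,y]=\nabla u(x)+\gamma_{xy}'(0)$ almost
everywhere, and $|\nabla u|^2=2u$. Hence
\begin{align*}
D(x,y)&:=\ip{\nabla u(x)}{\nabla_x[x,y]}-[x,y]\\
&\phantom{:}=u(x)-u(y)+\ip{\nabla u(x)}{\gamma_{xy}'(0)}+\tfrac12d(x,y)^2
\longrightarrow0\quad\text{in }L^1(B\times B).
\end{align*}

\step2 {\it Homogeneity.} Put $x_t=\gamma_{ox}(t)$. This curve has velocity
$t^{-1}\nabla u(x_t)$. The function $t\mapsto t^{-1}[x_t,y]$ is Lipschitz on $[s,1]$, and
its derivative is $t^{-2}D(x_t,y)$ for almost every $(x,y,t)$, since cut loci have
measure zero. Integrating over $[s,1]$ and using \eqref{contr}, we get
\[
\int_{B\times B}\big|[x_s,y]-s[x,y]\big|\,dx\,dy\le Cs^{-n-1}\int_{B\times B}|D|\to0 .
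\]
The integrand is uniformly Lipschitz in $y$. So by Chebyshev's inequality there are
compact sets $E\subset B$, disjoint from the cut locus of $o$, such that
\begin{equation}\label{hom}
\vol(B\setminus E)\to0,\qquad\sup_{x\in E,\ y\in B}\big|[x_s,y]-s[x,y]\big|\to0 .
\end{equation}
Let $E_s=\{x_s:x\in E\}\subset B(o,sR)$. We apply \eqref{contr} to the indicator function
of $E_s$. Since $o$ is a vertex, this gives
\[
\vol E_s\ge e^{-\e(R)}s^n\vol E=\vol B(o,sR)-o(1).
\]
Thus $E$ is $o(1)$-dense in $B$, and $E_s$ is $o(1)$-dense in $B(o,sR)$.

\step3 {\it Passage to the limit.} In $X$, consider the relation
\[
|z|=s|x|,\qquad[z,y]=s[x,y]\quad\text{for all }y\in B(o,R).
\]
By Step 2, every $x\in B(o,R)$ is related to some $z$, and every $z\in B(o,sR)$ to some
$x$. Each of the two points determines the other, because the equality $[z,y]=[z',y]$ for
$y=z$ and $y=z'$ forces $d(z,z')=0$. So the correspondence does not depend on $R$.

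We have shown that for all $x\in X$ and $t>0$ there is a unique point $tx\in X$ with
$[tx,y]=t[x,y]$ for all $y\in X$. By symmetry, $[sx,ty]=st[x,y]$ for all $s,t>0$. Let
$Z=\{a\in X:|a|=1\}$. Each $x\ne o$ has the form $|x|a$ with $a\in Z$, and
\[
d(sa,tb)^2=s^2+t^2-2st\cos d_Z(a,b),\qquad d_Z(a,b):=\arccos[a,b]\in[0,\pi].
\]
In particular $t\mapsto ta$ is a geodesic ray from $o$, and $d_Z$ is the Alexandrov angle
between two such rays. In any metric space, angles between geodesics issuing from one
point satisfy the triangle inequality \cite[Proposition I.1.14]{BH}. So $(Z,d_Z)$ is a
metric space, compact because $X$ is proper, and $X=C(Z)$.
\end{proof}

\subsection{Counting preimages}

\begin{theorem}[The set of vertices]\label{thvert}
The set $P$ of vertices of $X$ embeds isometrically in $\R^n$. If $\theta_X<1$, then it
embeds isometrically in $\R^{n-2}$.
\end{theorem}

\begin{proof}
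Take $p_0=o$ and $p_1,\dots,p_m\in P$. Let $R>2+\max|p_a|$ and $B=B(o,R)\subset M_i$. Let
$f_a$ be given by Theorem \ref{thsmooth} on $B(p_a,4R)\supset B(o,3R)$. We write
$\phi\simeq\psi$ if $\phi-\psi\to0$ in $W^{1,1}(B)$. This relation is preserved under
multiplication by uniformly bounded functions with uniformly bounded gradients.

\step1 {\it Products of gradients.} We claim that
\begin{equation}\label{cos}
\ip{\nabla f_a}{\nabla f_b}\simeq f_a+f_b-\tfrac12d(p_a,p_b)^2 .
\end{equation}
Let $T$ be the difference of the two sides. Then
\[
\nabla T=(\Hess f_a-g)(\nabla f_b)+(\Hess f_b-g)(\nabla f_a)\to0
\quad\text{in }L^1(B(o,3R)).
\]
So \eqref{seg} gives $\int_{B\times B}|T(x)-T(y)|\to0$. For fixed $0<\delta<1$, the
average of $|T|$ over $B(p_a,\delta)$ is at most $C\delta+o(1)$, with $C$ independent of
$\delta$. Indeed, on that ball $\frac12d(p_a,\cdot)^2$ and its gradient are at most
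$\delta$, and $f_b$ is within $C\delta+o(1)$ of $\frac12d(p_a,p_b)^2$. Averaging $y$ over
$B(p_a,\delta)$ gives $\int_B|T|\le C\delta+o(1)$, and \eqref{cos} follows.

Put $f=f_0$ and $\ell_a=f-f_a+\frac12|p_a|^2$. Then $\ell_a\to[\,\cdot\,,p_a]$ uniformly
and $\Delta\ell_a\to0$ in $L^1(B)$. Expanding with \eqref{cos}, we find
\begin{equation}\label{gram}
\ip{\nabla\ell_a}{\nabla\ell_b}\simeq[p_a,p_b],\qquad
\ip{\nabla f}{\nabla\ell_a}\simeq\ell_a,\qquad|\nabla f|^2\simeq2f .
\end{equation}
The first relation shows that the matrix $([p_a,p_b])$ is a limit of Gram matrices of
vectors in $n$-dimensional tangent spaces. So it is positive semidefinite, of rank at
most $n$. Let $k\le n$ be the largest rank that occurs. Then $[\,\cdot\,,\cdot\,]$
extends to a semidefinite form of rank $k$ on the vector space with basis $P$. Dividing
by its null space, we obtain an isometric embedding of $P$ in $\R^k$.

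It remains to derive a contradiction from the assumptions $k\ge n-1$ and $\theta_X<1$.

\step2 {\it A map to the half-space.} Since $k\ge n-1$, we can choose the points $p_a$,
and linear combinations $b_1,\dots,b_{n-1}$ of the $\ell_a$ with fixed coefficients, so
that $\ip{\nabla b_j}{\nabla b_l}\simeq\delta_{jl}$. Let $h=2f-\sum b_j^2$. Then
$\nabla h=2(\nabla f-\sum b_j\nabla b_j)$, and \eqref{gram} gives
\begin{equation}\label{h}
\ip{\nabla h}{\nabla b_j}\simeq0,\qquad|\nabla h|^2\simeq4h,\qquad
\Delta h\to2n-2(n-1)=2\ \text{ in }L^1(B).
\end{equation}
The functions $h$ converge uniformly to a continuous function $h_\infty$ on
$B(o,R)\subset X$. It is positive somewhere in $B(o,1)$. For otherwise \eqref{h} gives
$\nabla h\to0$ in $L^2(B(o,1))$, and testing $\Delta h$ against $\phi=(1-|\cdot|)_+$
gives $\int\phi\to0$, contrary to (ii).

For $\delta>0$, define
\[
Q=\{y\in\R^n:|y|<1,\ y_n>\delta\},\qquad U=\{x\in B:2f<1,\ h>\delta^2\},
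\]
\[
F=(b_1,\dots,b_{n-1},\sqrt h\,):U\to Q .
\]
Here $|F|^2=2f$. Fix $\delta$ so small that $h_\infty>\delta^2$ somewhere in $B(o,1)$ and
$2|Q|>\theta_X\omega_n$. The latter is possible because $\theta_X<1$. Then $U$ contains a
ball of fixed radius and is contained in $B(o,1+o(1))$. Hence the numbers
$c_i=\vol(U)/|Q|$ satisfy
\begin{equation}\label{c}
0<\liminf c_i\le\limsup c_i\le\theta_X\omega_n/|Q|<2 .
\end{equation}
Let $G=(\ip{\nabla F_j}{\nabla F_l})$ be the Gram matrix of $F$. Since $h>\delta^2$ on
$U$, \eqref{h} shows that
\begin{equation}\label{G}
|G|\le C,\qquad\int_U|G-I|+|\nabla G|\to0 .
\end{equation}

\step3 {\it The number $N(y)=\#F^{-1}(y)$ is even for almost every $y\in Q$.} Consider
the smooth map
\[
H=(b_1,\dots,b_{n-1},h):\{x\in B:2f<1\}\longrightarrow
\{y\in\R^n:y_1^2+\dots+y_{n-1}^2+y_n<1\}.
\]
It is proper, because $\sum b_j^2+h=2f$ and $\{2f\le1\}$ is a compact subset of $B$. Its
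target is connected. It omits the point $(0,\dots,0,-1)$, because $f\ge-o(1)$. Join that
point to any other regular value by an arc transverse to $H$. The preimage of the arc is
a compact $1$-manifold, whose boundary is the preimage of the regular value. So this
preimage has an even number of points. Now $F$ is the restriction of $H$ over
$\{y_n>\delta^2\}$, followed by a diffeomorphism onto $Q$. Therefore $F$ is proper, and
the assertion follows from Sard's theorem.

\step4 {\it $N$ is almost constant.} Fix a smooth $\eta:[0,\infty)\to[0,1]$ with
$\eta(0)=1$ and $\eta=0$ on $[\frac14,\infty)$. Set
\[
\chi=\eta(|G-I|^2),\qquad N_\chi(y)=\sum_{x\in F^{-1}(y)}\chi(x),
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. On the support of $\chi$, the differential
$dF$ is invertible and $\|dF^{-1}\|\le2$. Since $F$ is proper, $N_\chi$ is locally a
finite sum of compositions of $\chi$ with local inverses of $F$. So $N_\chi$ is smooth,
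and $|\nabla N_\chi|(y)\le2\sum_{x\in F^{-1}(y)}|\nabla\chi|(x)$. The Jacobian of $F$ is
$\sqrt{\det G}\le C$. The area formula and \eqref{G} therefore give
\begin{gather*}
\int_Q|\nabla N_\chi|\le C\int_U|\nabla G|\to0,\qquad
\int_Q|N-N_\chi|\le C\int_U|G-I|\to0,\\
\int_QN=\int_U\sqrt{\det G}=c_i|Q|+o(1).
\end{gather*}
By the Poincar\'e inequality for $N_\chi$ on the fixed convex set $Q$, it follows that
$\int_Q|N-c_i|\to0$. But Step 3 gives $|N-c_i|\ge\min(c_i,2-c_i)$ almost everywhere. This
contradicts \eqref{c}.
\end{proof}

\begin{corollary}[Maximal density]\label{flat}
If $\theta_X=1$, then $X$ is isometric to $\R^n$.
\end{corollary}

\begin{proof}
Since $\Theta\le1$, every point is a vertex. By Theorem \ref{thvert} we may regard $X$ as
a subset of $\R^n$. By Theorem \ref{thrigid}, for any $x\ne y$ in $X$ there is a geodesic
ray in $X$ from $x$ through $y$, and it must be a straight half-line. So $X$ is an affine
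subspace. Its dimension is $n$, because $\mu(B(x,r))=\omega_nr^n$ for all $x$ and $r$.
\end{proof}

\section{Main theorems: metric cone, size of singular set, volume continuity}

In this section, $Y$ is a pointed Gromov--Hausdorff limit of manifolds $M_i$ satisfying
\eqref{H1} and \eqref{H2} with fixed constants. The measure $\nu$ and the density
$\theta$ are those of Section \ref{dens}.

\begin{theorem}[Tangent cones]\label{thcone}
Every tangent cone of $Y$ is a metric cone.
\end{theorem}

\begin{proof}
Combine Lemma \ref{tangent} and Theorem \ref{thrigid}.
\end{proof}

\begin{theorem}[Singular set]\label{thsing}
The Hausdorff dimension of $S(Y)$ is at most $n-2$.
\end{theorem}

\begin{proof}
By Lemma \ref{tangent} and Corollary \ref{flat}, $S(Y)\subset\{\theta<1\}$. Fix $s>n-2$.
Choose $0<\delta<\frac12$ so that $m=\lfloor(3/\delta)^{n-2}\rfloor$ satisfies
$m(2\delta)^s<1$. A closed unit ball of $\R^{n-2}$ contains at most $m$ points with
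mutual distances at least $\delta$.

\begin{claim}
If $\theta(y)<1$, there is an integer $j\ge1$ such that, for every $0<r\le1/j$, the set
$\{z:d(y,z)\le r,\ \theta(z)\le\theta(y)+1/j\}$ contains at most $m$ points with mutual
distances at least $\delta r$.
\end{claim}

Otherwise, for each $j$ there are $r_j\le1/j$ and $m+1$ such points $z_j^0,\dots,z_j^m$.
Along a subsequence, $(Y,r_j^{-1}d,y)$ converges to a tangent cone $(X,o)$ with
$\theta_X=\theta(y)<1$. We may assume that $z_j^a\to z^a$. The points $z^a$ lie in the
closed unit ball at $o$, and have mutual distances at least $\delta$. By \eqref{theta},
for every $t>0$,
\[
\Theta(z^a,t)=\lim_j\Theta(z_j^a,tr_j)\le\limsup_j e^{\e(tr_j)}\theta(z_j^a)\le\theta_X .
\]
So $z^0,\dots,z^m$ are vertices, as is $o$. This contradicts Theorem \ref{thvert} and
proves the claim.

Let $E_{j,k}$ be the set of $y$ with $\theta(y)<1$ for which the claim holds with the
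integer $j$, and $k/j\le\theta(y)\le(k+1)/j$. Countably many of these sets cover
$\{\theta<1\}$. Let $T\subset E_{j,k}$ have diameter at most $r\le1/j$. Apply the claim at
any point of $T$, and take a maximal $\delta r$-separated subset of $T$. This shows that
$T$ is the union of at most $m$ subsets of diameter at most $2\delta r$. After $l$
repetitions, $T$ is the union of at most $m^l$ sets of diameter at most $(2\delta)^lr$.
Since $m^l(2\delta)^{ls}\to0$, we get $\mathcal H^s(T)=0$. As $Y$ is separable,
$\mathcal H^s(E_{j,k})=0$. Hence $\mathcal H^s(S(Y))=0$ for every $s>n-2$.
\end{proof}

Finally, we recover the volume continuity theorem of \cite[Theorem 6.2]{ZZ}, which for
$V=0$ is due to Colding \cite{Co}.

\begin{corollary}[Volume continuity]
If $Y$ is a Riemannian manifold and $x_i\to x\in Y$, then
$\vol B(x_i,r)\to\vol B(x,r)$ for every $r>0$.
\end{corollary}

\begin{proof}
We have $vr^n\le\nu(B(y,r))\le Cr^n$ for $r\le1$. So $\dim Y=n$, and $\nu$ has a bounded
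density $\varphi$ with respect to the Riemannian measure. At a Lebesgue point $y$ of
$\varphi$, the tangent cone is $(\R^n,\varphi(y)\,dx)$, and $\varphi(y)=\theta(y)\le1$.
All points of this cone are vertices, so Theorem \ref{thvert} forces $\varphi(y)=1$. Thus
every subsequential limit $\nu$ is the Riemannian measure of $Y$.
\end{proof}

\end{document}
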